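\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}


\begin{document}

\title[An elementary proof for rank-one matrix discrepancy]
{An elementary proof of the three-deviation bound for rank-one matrix discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi_1,\ldots,\xi_n$ be independent, finitely supported scalar random variables, let $u_1,\ldots,u_n\in\C^d$, and put $\sigma^2=\|\sum_i\Var[\xi_i](u_iu_i^*)^2\|$. Xie, Xu and Zhu proved that some outcome satisfies $\|\sum_i(\xi_i-\E[\xi_i])u_iu_i^*\|\le3\sigma$. We give a short, self-contained proof, which yields $2\sqrt2\,\sigma$. It rests on two standard facts: the determinant is affine along rank-one directions, and the roots of a polynomial depend continuously on its coefficients. It needs no determinantal representations, mixed discriminants, or differential estimates for barrier functions.
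\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Take matrices $A_1,\ldots,A_n\in\C^{d\times d}$ and independent scalar random variables $\xi_1,\ldots,\xi_n$ with finite supports $\cS_1,\ldots,\cS_n$. Their \emph{matrix discrepancy} measures how close an outcome of $\sum_i\xi_iA_i$ can come to the mean in spectral norm:
\[
\Disc(A_1,\ldots,A_n;\xi_1,\ldots,\xi_n):=\min_{\varepsilon_1\in\cS_1,\ldots,\varepsilon_n\in\cS_n}
\bigg\|\sum_{i=1}^n(\varepsilon_i-\E[\xi_i])A_i\bigg\|.
\]
For $A_i=u_iu_i^*$ with $u_i\in\C^d$, the natural scale is the number $\sigma\ge0$ given by
\begin{equation}\label{eq:sigma}
\sigma^2=\bigg\|\sum_{i=1}^n\Var[\xi_i](u_iu_i^*)^2\bigg\|.
\end{equation}
Kyng, Luh and Song \cite{KLS} bounded the discrepancy by $4\sigma$. Their result contains Weaver's form of the Kadison--Singer problem, which was settled by Marcus, Spielman and Srivastava \cite{MSS}. The main theorem of Xie, Xu and Zhu \cite{XXZ} lowers the bound to $3\sigma$.

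\subsection{Our contribution}
We prove the theorem of \cite{XXZ} from first principles, in a slightly stronger form.

\begin{theorem}\label{th:main}
Let $\xi_1,\ldots,\xi_n$ be independent scalar random variables with finite support, let $u_1,\ldots,u_n\in\C^d$, and define $\sigma$ by \eqref{eq:sigma}. Then
\[
\Disc(u_1u_1^*,\ldots,u_nu_n^*;\xi_1,\ldots,\xi_n)\le2\sqrt2\,\sigma\le3\sigma .
\]
\end{theorem}

The point of this paper is the proof; the smaller constant comes from optimizing one parameter. As in \cite{KLS,XXZ}, we work with an expected determinant, but we treat it as a function of a whole matrix. The root bound then follows by comparing a few values of a bilinear polynomial. In particular, the step for which \cite{XXZ} uses determinantal representations and mixed discriminants is replaced by the two-line proof of \eqref{eq:key}.

The usual application to the Lyapunov-type theorem of Akemann and Weaver \cite{AW} follows.

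\begin{corollary}
Suppose that $\|\sum_iu_iu_i^*\|\le1$ and that $\|u_i\|^2\le\epsilon$ for every $i$. Given $t_1,\ldots,t_n\in[0,1]$, some $S\subset\{1,\ldots,n\}$ satisfies
$\|\sum_{i\in S}u_iu_i^*-\sum_{i=1}^nt_iu_iu_i^*\|\le\sqrt{2\epsilon}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $\{0,1\}$-valued variables with means $t_i$, for which $\sigma^2\le\epsilon/4$.
\end{proof}

\subsection{Related work}

\subsubsection{Proofs by polynomials}
The closest earlier arguments are those of \cite{MSS,KLS,XXZ}, and ours keeps their outline: bound the roots of an expected determinant, then fix the random variables one at a time. The polynomial that controls both ends of the spectrum is from \cite{KLS}. The gain from having degree two in each variable was found by Bownik, Casazza, Marcus and Speegle \cite{BCMS} and applied to this problem in \cite{XXZ}.

Our preparatory lemmas are special cases of known principles, proved here directly. Lemma \ref{le:real} is an instance of stability preservation \cite{BB}. Lemma \ref{le:test} is a form of G\aa rding's description of a hyperbolicity cone as a connected component \cite{Gar}; Sra \cite{Sra} also studies rank-one lines leaving such a cone. Lemma \ref{le:choose} plays the role of the interlacing-family step of \cite{MSS}. The invariant in Section \ref{sec:proof} is a geometric form of the barrier condition of \cite{BSS,MSS}, and reading that condition as membership in a cone goes back at least to Br\"and\'en \cite{Bra}. What we add is the short proof that the invariant is preserved (Lemma \ref{le:step}), and an arrangement in which no general theory is needed.

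\subsubsection{Other approaches}
Several recent proofs of Kadison--Singer-type bounds avoid interlacing. Ezeunala and Jiang \cite{EJ} find signs with discrepancy $13\sigma$ in polynomial time, through a second-order analysis of a potential defined by a semidefinite program. Kathuria \cite{Kat} gives a related algorithm for Weaver's problem. Jadbabaie, Saberi and Sra \cite{JSS} reach the constant $3.37$ and allow higher rank, with a computer-assisted step. They also report the rank-one constant $3.3443$, due to Song and Yue. These algorithmic constants all exceed $3$. Akbas and Sra \cite{AS} give an analytic route through small-ball inequalities.

According to \cite{Vag}, Song and Yue have also announced that the optimal constant in Weaver's setting lies between $2$ and $2.176$. We have not examined that proof. We claim no record for the constant, and our argument gives no efficient algorithm.

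\subsection{Organization}
Section \ref{sec:pre} introduces the expected determinants and shows that they are real-rooted. Section \ref{sec:above} studies the matrices lying above their roots, and Section \ref{sec:proof} proves Theorem \ref{th:main}. In these sections the $\xi_i$ are real, so that the random sum is Hermitian, as in \cite{KLS,XXZ}. Section \ref{sec:ext} shows that the same proof covers complex variables and arbitrary rank-one matrices.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $B\succeq0$ and $B\succ0$ for positive semidefinite and positive definite Hermitian matrices. Indices with $u_k=0$ may be discarded. If $\sigma=0$, the remaining $\xi_k$ are constant and there is nothing to prove, so we assume $\sigma>0$. Put
\[
v_k=u_k/\|u_k\|,\qquad \eta_k=\|u_k\|^2(\xi_k-\E[\xi_k]),\qquad \tau_k^2=\E[\eta_k^2],
\]
and define the $2d\times2d$ matrices
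\[
P_k=v_kv_k^*\oplus0,\qquad Q_k=0\oplus v_kv_k^*,\qquad \Pi_k=P_k+Q_k,\qquad X_k=\eta_k(P_k-Q_k).
\]
With $M=\sum_k(\xi_k-\E[\xi_k])u_ku_k^*$, we have
\begin{equation}\label{eq:setup}
\sum_{k=1}^nX_k=M\oplus(-M),\qquad \sum_{k=1}^n\tau_k^2\,\Pi_k\preceq\sigma^2I.
\end{equation}

\subsection{Expected determinants}
For $0\le k\le n$ and $Z\in\C^{2d\times2d}$, let
\[
p_k(Z):=\E\det(Z+X_1+\cdots+X_k).
\]
Thus $p_0=\det$, and $p_k(Z)=\E\,p_{k-1}(Z+X_k)$ by independence. Each $p_k$ is real on Hermitian matrices. Like the determinant, it is affine along every line $Z+sR$ with $R$ of rank one. Hence, for $k\ge1$ and fixed $Z$, there are numbers $a,b,c,e$ such that
\begin{equation}\label{eq:old}
p_{k-1}(Z+yP_k+zQ_k)=a+by+cz+eyz\qquad(y,z\in\C).
\end{equation}
We call this the \emph{expansion at $Z$}. Its coefficients are real when $Z$ is Hermitian. Substituting $y=t+\eta_k$ and $z=t-\eta_k$ and averaging gives
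\begin{equation}\label{eq:new}
p_k(Z+t\Pi_k)=a+(b+c)t+e(t^2-\tau_k^2).
\end{equation}

\begin{lemma}\label{le:real}
If $Z$ is Hermitian and $B\succ0$, then $t\mapsto p_k(Z+tB)$ has degree $2d$, leading coefficient $\det B$, and only real roots.
\end{lemma}

\begin{proof}
The degree and leading coefficient are clear. Non-real roots come in conjugate pairs, so it suffices to show that $p_k(Z+\mathrm{i}B)\ne0$ for all Hermitian $Z$ and all $B\succ0$. For $k=0$, this holds because $\operatorname{Im}x^*(Z+\mathrm{i}B)x>0$ for $x\ne0$.

For $k\ge1$, expand at $Z+\mathrm{i}B$. By induction,
\[
p_{k-1}(Z+\mathrm{i}B+t\Pi_k)=a+(b+c)t+et^2
\]
has no root with $\operatorname{Im}t\ge0$. In particular $a\ne0$. If $p_k(Z+\mathrm{i}B)=a-\tau_k^2e$ were zero, then $e\ne0$, and the two roots would have product $a/e=\tau_k^2\ge0$. This is impossible for two numbers whose arguments lie in $(-\pi,0)$.
\end{proof}

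\section{Matrices above the roots}\label{sec:above}

\subsection{Review of the earlier technique}
The proof in \cite{XXZ} bounds the largest root of $p_n(xI)=\E\det(x^2I-M^2)$. It attaches a variable to each vector and follows the logarithmic derivatives, or barrier functions, of a real stable polynomial as $n$ differential operators are applied. To show that the barriers do not increase, it uses the Helton--Vinnikov representation \cite{HV}, a criterion from \cite{BCMS} in terms of mixed discriminants, and an inequality from \cite{AFO}. Interlacing families then supply the outcome.

We retain only the notion of lying above the roots \cite{MSS}, now taken in the semidefinite order.

\begin{definition}
Let $\Ab_k$ be the set of Hermitian $Z$ such that $p_k(Z+B)>0$ for all $B\succeq0$.
\end{definition}

Each $\Ab_k$ is \emph{upward closed}, that is, closed under adding positive semidefinite matrices. The set $\Ab_0$ consists of the positive definite matrices. Letting $t\to+\infty$ in \eqref{eq:old} with $y=z=t$, or in \eqref{eq:new}, shows that
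\begin{equation}\label{eq:e}
e\ge0\quad\text{in the expansion at any } Z\in\Ab_{k-1}\cup\Ab_k .
\end{equation}

\subsection{Rank-one moves}
After a rank-one step down, membership in $\Ab_k$ can be tested on a single value of $p_k$.

\begin{lemma}\label{le:test}
Let $Z\in\Ab_k$, and let $R\succeq0$ have rank at most one. If $p_k(Z-R)>0$, then
\[
p_k(Z-R+B)\ge p_k(Z-R)\qquad\text{for all }B\succeq0.
\]
In particular, $Z-R\in\Ab_k$.
\end{lemma}

\begin{proof}
By continuity we may assume $B\succ0$. For $s\in[0,1]$, let $q_s(t)=p_k(Z-sR+tB)$. By Lemma \ref{le:real}, these polynomials are real-rooted, with a common degree and a common positive leading coefficient. Their largest root is therefore continuous in $s$. It is negative at $s=0$, because $Z\in\Ab_k$. It is never zero, because $q_s(0)$ is affine in $s$ and positive at $s=0$ and $s=1$. Hence all roots of $q_1$ are negative, and $q_1(1)\ge q_1(0)$.
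\end{proof}

This lets us fix the random variables one at a time.

\begin{lemma}\label{le:choose}
If $k\ge1$ and $Z\in\Ab_k$, then $Z+X\in\Ab_{k-1}$ for some value $X$ of $X_k$.
\end{lemma}

\begin{proof}
At every point of $\Ab_k$ we have $p_{k-1}=p_k+\tau_k^2e>0$, by \eqref{eq:new} and \eqref{eq:e}. Since $\Ab_k$ is upward closed, it follows that $Z\in\Ab_{k-1}$.

As $\E\,p_{k-1}(Z+X_k)=p_k(Z)>0$, some value $X$ of $X_k$ has $p_{k-1}(Z+X)>0$. Write $X=R'-R$ with $R,R'\succeq0$ of rank at most one. Then $Z+R'\in\Ab_{k-1}$, and Lemma \ref{le:test} gives $Z+R'-R\in\Ab_{k-1}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

It remains to find a small multiple of the identity in $\Ab_n$. We state this root bound first and deduce the main theorem from it.

\begin{theorem}\label{th:root}
If $\gamma>2\sqrt2\,\sigma$, then $\gamma I\in\Ab_n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
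Let $\gamma>2\sqrt2\,\sigma$. Start from $\gamma I\in\Ab_n$ and apply Lemma \ref{le:choose} for $k=n,\ldots,1$. By \eqref{eq:setup}, this produces an outcome with $\gamma I+\big(M\oplus(-M)\big)\in\Ab_0$. That matrix is positive definite, so $\|M\|<\gamma$. The discrepancy is thus smaller than every $\gamma>2\sqrt2\,\sigma$.
\end{proof}

To prove Theorem \ref{th:root}, we follow a matrix that has room to move down in every rank-one direction. For $\rho>0$, let
\[
\cW_k:=\{W:\ W-2\rho R\in\Ab_k\ \text{ for every rank-one orthogonal projection }R\}.
\]
This set is upward closed and contained in $\Ab_k$. The next lemma gives the cost of keeping that room when one more random variable is included.

\begin{lemma}\label{le:step}
If $k\ge1$ and $W\in\cW_{k-1}$, then $W+(\tau_k^2/\rho)\,\Pi_k\in\cW_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:root}]
Take $\rho=\sigma/\sqrt2$. Then $\gamma-\sigma^2/\rho>2\rho$, so $(\gamma-\sigma^2/\rho)I\in\cW_0$. Applying Lemma \ref{le:step} for $k=1,\ldots,n$ gives
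\[
\Big(\gamma-\frac{\sigma^2}{\rho}\Big)I+\frac1\rho\sum_{k=1}^n\tau_k^2\,\Pi_k\in\cW_n\subset\Ab_n .
\]
By \eqref{eq:setup}, this matrix is $\preceq\gamma I$. Hence $\gamma I\in\Ab_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:step}]
Write $p=p_{k-1}$ and $\delta=\tau_k^2/\rho$, and drop the index from $P_k,Q_k,\Pi_k$. Fix a rank-one orthogonal projection $R$ and put $Z=W-2\rho R\in\Ab_{k-1}$. It suffices to prove that $p_k(Z+\delta\Pi)>0$, since the same argument applies with $W+B\in\cW_{k-1}$ in place of $W$, for every $B\succeq0$.

First we show that $W-\rho\Pi\in\Ab_{k-1}$. The expansion at $W$, together with \eqref{eq:e}, gives
\[
p(W-\rho\Pi)\ge\tfrac12\,p(W-2\rho P)+\tfrac12\,p(W-2\rho Q)>0,
\]
because the first two expressions differ by $\rho^2e\geq 0$. Also $W-\rho P\in\Ab_{k-1}$, as it is $\succeq W-2\rho P$. Subtracting $\rho Q$ and using Lemma \ref{le:test}, we obtain $W-\rho\Pi\in\Ab_{k-1}$.

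Next we claim that
\begin{equation}\label{eq:key}
p(Z-\rho\Pi)\le p(Z).
\end{equation}
If the left side is not positive, this follows from $p(Z)>0$. Otherwise it is Lemma \ref{le:test}, applied to the point $W-\rho\Pi$, the rank-one matrix $2\rho R$, and $B=\rho\Pi$.

Finally, let $a,b,c,e$ be the coefficients of the expansion at $Z$, so that $a>0$ and $e\ge0$. Inequality \eqref{eq:key} reads $a-\rho(b+c)+\rho^2e\le a$, that is, $b+c\ge\rho e$. By \eqref{eq:new},
\[
p_k(Z+\delta\Pi)=a+\delta(b+c)+(\delta^2-\tau_k^2)e\ \ge\ a+(\delta\rho-\tau_k^2)e\ =\ a\ >\ 0.\qedhere
\]
\end{proof}

\section{Complex variables and non-Hermitian matrices}\label{sec:ext}

For a complex random variable, put $\Var[\xi]=\E|\xi-\E[\xi]|^2$. The following extension includes Theorem \ref{th:main} for complex $\xi_i$.

\begin{theorem}
Let $\xi_1,\ldots,\xi_n$ be independent complex random variables with finite support, and let $A_1,\ldots,A_n\in\C^{d\times d}$ have rank at most one. Then $\Disc(A_1,\ldots,A_n;\xi_1,\ldots,\xi_n)\le2\sqrt2\,\sigma$, where
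\[
\sigma^2=\max\bigg\{\bigg\|\sum_{k=1}^n\Var[\xi_k]A_kA_k^*\bigg\|,\ \bigg\|\sum_{k=1}^n\Var[\xi_k]A_k^*A_k\bigg\|\bigg\}.
\]
\end{theorem}

\begin{proof}
As before, assume $\sigma>0$. Write $A_k=s_kv_kw_k^*$ with $s_k\ge0$ and unit vectors $v_k,w_k$. Put $\eta_k=s_k(\xi_k-\E[\xi_k])$, $\tau_k^2=\E|\eta_k|^2$, $f_k=v_k\oplus0$ and $g_k=0\oplus w_k$. Redefine
\[
P_k=f_kf_k^*,\qquad Q_k=g_kg_k^*,\qquad \Pi_k=P_k+Q_k,\qquad X_k=\eta_kf_kg_k^*+\bar\eta_kg_kf_k^*.
\]
Again $\sum_k\tau_k^2\Pi_k\preceq\sigma^2I$. With $M=\sum_k(\xi_k-\E[\xi_k])A_k$, the matrix $\sum_kX_k=\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$ has least eigenvalue $-\|M\|$.

The proof above used only two further properties of the independent Hermitian matrices $X_k$. The first is that each value is a difference of two positive semidefinite matrices of rank at most one. This still holds, since $X_k$ has trace zero and rank at most two.

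The second is \eqref{eq:new}. Work in an orthonormal basis beginning with $f_k,g_k$. Multilinearity of the determinant in its first two rows gives, for every $2\times2$ matrix $H$,
\[
p_{k-1}\big(Z+(H\oplus0)\big)=a+\ell(H)+e\det H,
\]
with $\ell$ linear. Diagonal $H$ gives \eqref{eq:old}. Taking $H=\left(\begin{smallmatrix}t&\eta_k\\\bar\eta_k&t\end{smallmatrix}\right)$ and averaging gives \eqref{eq:new}. The rest of the proof is unchanged.
\end{proof}

\end{document}
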